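\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}

\newcommand{\E}{\mathsf E}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{Sharp oracle inequalities and the critical temperature of exponential weights for marker-dependent counting processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study aggregation with exponential weights for the intensity of a counting process with covariates. We prove an oracle inequality in the integrated norm, with leading constant one and residue $T\log M/(n+1)$, for every temperature $T$ above an explicit level. This answers a question of Ga\"iffas and Guilloux. We then study the lowest temperature at which the aggregate is rate optimal. We find its order for all bounds on the intensity and on the dictionary, and its exact value when one of these bounds is large enough. For a common bound $b\ge2$, it equals $4b(b+1)$ for Cox processes and is given by an explicit equation for right-censored data. Below this value, two functions suffice to produce an excess risk of order $n^{-1/2}$. The same method shows that the critical temperature of bounded regression is exactly $4b^2$.

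\medskip\noindent
\emph{Keywords.} Counting processes, Censored data, Aggregation with exponential weights, Sharp oracle inequality, Critical temperature
\end{abstract}

\section{Introduction}

Given $M$ functions and $n$ observations, an aggregation procedure should have a risk that exceeds the best of the $M$ risks by at most a multiple of $(\log M)/n$. Such a bound is called a sharp oracle inequality. For the intensity of a counting process with covariates, \citet[Theorem~4]{GG} proved that the aggregate $\hat\alpha_n$ with exponential weights at temperature $T$ satisfies
\begin{equation}\label{eq:GG}
\E\norm{\hat\alpha_n-\alpha_0}^2\le(1+\epsilon)\min_{j\le M}\norm{\alpha_j-\alpha_0}^2+c_\epsilon\frac{\log M}{n}.
\end{equation}
In the remark after that theorem they leave open whether $\epsilon$ can be removed. They also point out that their bound gives neither a good constant in the residue nor an optimal value of $T$. The present paper treats these three points.

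Sharp inequalities are classical for exponential weights in fixed design regression, where $T\ge4\sigma^2$ suffices for Gaussian noise of variance $\sigma^2$ \citep{LB,DT}. In the integrated norm they were long known only for other procedures, such as cumulative weights \citep{JRT,Aud} and $Q$-aggregation \citep{LR,Bel}. For exponential weights in random design regression, \citet{LM} proved suboptimality below a small constant temperature. The closest work to ours is \citet{HRW}. They obtain the residue $T\log M/(n+1)$ for bounded, Lipschitz and strongly convex losses at high temperature, and for the squared loss on $[0,b]$ when $T\ge4b^2$. They leave a gap between the two ranges of temperatures. Their theorem does not cover counting processes. Here the loss may be unbounded, and even for censored data it is not Lipschitz in the norm for which it is strongly convex, because it evaluates the intensity at the jump times. For model selection in the counting process model, see \citet{CGG}.

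The paper is organized as follows. The rest of this section describes the model. Section~\ref{sec:objects} reduces the sharp inequality to a moment condition on pairs of functions. Section~\ref{sec:oracle} gives the sharp inequality under the assumptions of \eqref{eq:GG} (Theorem~\ref{thm:oracle}). Section~\ref{sec:critical} gives lower bounds (Theorem~\ref{thm:lower}) and the exact critical temperature, first in the general model (Theorem~\ref{thm:general}) and then in its two main examples (Theorem~\ref{thm:examples}). It also closes the gap in regression (Corollary~\ref{cor:reg}). The main proofs are in Section~\ref{sec:proofs}, and two elementary tools are in the Appendix.

\subsection{The model}

On a filtered probability space satisfying the usual conditions, let $X\in[0,1]^d$ be an $\mathcal F_0$-measurable mark, $Y$ a predictable process with values in $[0,1]$, and $N$ a counting process with $N(0)=0$. We assume that
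\[
\tilde N(t):=N(t)-\int_0^t\alpha_0(s,X)Y(s)\,ds,\qquad t\in[0,1],
\]
is a martingale, for an unknown deterministic function $\alpha_0\ge0$. This is Aalen's multiplicative intensity model, see \citet{ABGK}. The data are $n$ independent copies $Z_1,\dots,Z_n$ of $Z=(X,Y,N)$. For $a>0$, we write $\cP(a)$ for the class of all such models with $\alpha_0\le a$.

\subsection{Examples}

\paragraph{Right-censored data.} A lifetime $L$ and a censoring time $C$ are independent given $X$. Put $\zeta=L\wedge C$, $Y(t)=\mathbf 1_{t\le\zeta}$ and $N(t)=\mathbf 1_{\zeta\le t,\,L\le C}$. Then $\alpha_0$ is the conditional hazard rate of $L$. These models form the class $\cP_{\rm cens}(a)\subset\cP(a)$.

\paragraph{Cox processes.} Here $Y\equiv1$ and, given $X$, the process $N$ is Poisson with intensity $\alpha_0(\cdot,X)$. These models form the class $\cP_{\rm cox}(a)\subset\cP(a)$.

\medskip
We call a class \emph{stable} if it is closed under replacing $X$ by $(X,\xi)$, where $\xi$ is uniform on $[-1,1]$ and independent of everything else. The pair is coded as a point of $[0,1]^d$ by a Borel isomorphism. The three classes above are stable.

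\subsection{Some notations}

Integrals without limits are over $t\in[0,1]$, and functions inside them are evaluated at $(t,X)$. We put $\langle f,g\rangle=\E\int fgY\,dt$ and $\norm f^2=\langle f,f\rangle$. The standard normal density and distribution function are $\varphi$ and $\Phi$. Throughout,
\[
\psi(y):=|y|(e^{|y|}-1),\qquad \chi(y):=\psi(y)-y^2,\qquad \kappa(y):=\frac{e^y}{(1+e^y)^2}.
\]
For a differentiable $f$ we write $r_f(y,u):=f(y+u)-f(y)-uf'(y)$.

\section{Main constructions and objects}\label{sec:objects}

\subsection{The loss and the aggregate}

As in \citet{CGG} and \citet{GG}, the loss of a bounded function $\alpha$ is
\[
\ell_\alpha=\ell_\alpha(Z):=\int\alpha^2Y\,dt-2\int\alpha\,dN,
\qquad\text{so that}\qquad \E\ell_\alpha=\norm{\alpha-\alpha_0}^2-\norm{\alpha_0}^2 .
\]
For two functions $\alpha,\alpha'$, with difference $h=\alpha'-\alpha$ and midpoint $m=(\alpha+\alpha')/2$,
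\begin{equation}\label{eq:diff}
\ell_\alpha-\ell_{\alpha'}=2\int h\,(dN-mY\,dt)=2\int h(\alpha_0-m)Y\,dt+2\int h\,d\tilde N .
\end{equation}
Let $\alpha_1,\dots,\alpha_M$ be bounded deterministic functions, the \emph{dictionary}, and let $\pi$ be a probability vector with positive entries. The aggregate at temperature $T>0$ is
\[
\hat\alpha_n:=\sum_{j=1}^M\theta^{(n)}_j\alpha_j,\qquad
\theta^{(n)}_j:=\frac{\pi_j\exp(-\sum_{i\le n}\ell_{\alpha_j}(Z_i)/T)}{\sum_k\pi_k\exp(-\sum_{i\le n}\ell_{\alpha_k}(Z_i)/T)} .
\]
For uniform $\pi$ this is the estimator in \eqref{eq:GG}. Recall that for any probability vector $q$,
\begin{equation}\label{eq:var}
\Big\|\sum_jq_j\alpha_j-\alpha_0\Big\|^2=\sum_jq_j\norm{\alpha_j-\alpha_0}^2-\frac12\sum_{j,k}q_jq_k\norm{\alpha_j-\alpha_k}^2 .
\end{equation}

\subsection{A criterion on pairs}

The next lemma bounds the effect of one observation on the weights by a double sum of the same form as in \eqref{eq:var}. No normalizing constant appears in the bound.

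\begin{lemma}\label{lem:pair}
Let $q$ be a probability vector, $x\in\mathbb R^M$, and $q'_j=q_je^{x_j}/\sum_kq_ke^{x_k}$. Then
\[
\sum_j(q'_j-q_j)x_j\le\frac12\sum_{j,k}q_jq_k\,\psi(x_j-x_k).
\]
\end{lemma}

\begin{proof}
Put $g_j=e^{x_j}$ and $w_{jk}=(g_j-g_k)(x_j-x_k)\ge0$. By Jensen's inequality, the left side satisfies
\[
\sum_j(q'_j-q_j)x_j=\frac{\sum_{j,k}q_jq_kw_{jk}}{2\sum_lq_lg_l}\le\frac12\sum_{j,k,l}q_jq_kq_l\frac{w_{jk}}{g_l}.
\]
Also $\psi(x_j-x_k)=w_{jk}/(g_j\wedge g_k)$. After symmetrizing in $(j,k,l)$, it is enough to show that for $g_j\le g_k\le g_l$,
\[
\frac{w_{jk}}{g_l}+\frac{w_{jl}}{g_k}+\frac{w_{kl}}{g_j}\le\frac{w_{jk}}{g_j}+\frac{w_{jl}}{g_j}+\frac{w_{kl}}{g_k}.
\]
The right side minus the left side is $w_{jk}(g_j^{-1}-g_l^{-1})+(w_{jl}-w_{kl})(g_j^{-1}-g_k^{-1})\ge0$.
\end{proof}

\begin{proposition}\label{prop:crit}
Assume that every pair $\alpha,\alpha'$ in the dictionary satisfies
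\begin{equation}\label{eq:C}
\E\,\psi\Big(\frac{\ell_\alpha-\ell_{\alpha'}}T\Big)\le\frac{\norm{\alpha-\alpha'}^2}T .
\end{equation}
Then, for every $n\ge1$,
\begin{equation}\label{eq:SOI}
\E\norm{\hat\alpha_n-\alpha_0}^2\le\min_{j\le M}\Big\{\norm{\alpha_j-\alpha_0}^2+\frac{T\log(1/\pi_j)}{n+1}\Big\}.
\end{equation}
\end{proposition}

Since $T\psi(y/T)$ decreases in $T$, condition \eqref{eq:C} passes to all higher temperatures. The proof of Proposition~\ref{prop:crit} compares $\theta^{(n)}$ with $\theta^{(n+1)}$ and uses exchangeability, as in \citet{HRW}. Their comparison holds for each value of the new observation, whereas \eqref{eq:C} is only an average, and this is what allows jumps. Using the last term of \eqref{eq:var} to cancel the stochastic error goes back to \citet{LB}.

\section{A sharp oracle inequality}\label{sec:oracle}

\begin{theorem}\label{thm:oracle}
Let $a>0$ and $0<w\le B$. Assume that $\alpha_0\le a$, and that $\norm{\alpha_j-\alpha_0}_\infty\le B$ and $\norm{\alpha_j-\alpha_k}_\infty\le w$ for all $j,k$. Then \eqref{eq:SOI} holds for every $n\ge1$ as soon as
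\[
T\ge\big(2B+\sqrt Q\big)^2,\qquad\text{where}\quad Q:=\frac{2w}{\log(1+w/(4a))}\le8a+w .
\]
\end{theorem}

The assumptions of \eqref{eq:GG} are $\alpha_0\le a$ and $\norm{\alpha_j}_\infty\le b$. They are covered by $w=2b$ and $B=b+(a\vee b)$. So, for uniform $\pi$ and $T$ as above,
\[
\E\norm{\hat\alpha_n-\alpha_0}^2\le\min_{j\le M}\norm{\alpha_j-\alpha_0}^2+\frac{T\log M}{n+1}.
\]
If the dictionary takes values in $[0,b]$, one can take $w=b$ and $B=a\vee b$. For $a=b$, any $T\ge(2b+3\sqrt b)^2$ will then do.

\begin{remark}[The constant in the residue]\label{rem:const}
The factor $T$ cannot be reduced. The example of \citet[Proposition~1]{HRW} shows this in our model too. Take $\alpha_0=\alpha_1=0$, $Y\equiv1$ and $\alpha_2=\dots=\alpha_M=c$, with $nc^2=(1-\eta)T\log M$, $\eta\in(0,1)$, and $n$ so large that $c\le b$. The excess risk is $(1-\theta_1^{(n)})^2c^2$, and $\theta_1^{(n)}=(1+(M-1)M^{\eta-1})^{-1}\to0$ as $M\to\infty$. One should therefore look for the lowest temperature at which \eqref{eq:SOI} holds.
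\end{remark}

\section{The critical temperature}\label{sec:critical}

From now on, dictionaries take values in $[0,b]$. Fix a class $\cP$ of models and take $\pi$ uniform. Let
\[
\cE_n(M,T):=\sup\Big\{\E\norm{\hat\alpha_n-\alpha_0}^2-\min_{j\le M}\norm{\alpha_j-\alpha_0}^2\Big\},
\]
where the supremum is over the models of $\cP$ and over such dictionaries of size $M$.

\begin{definition}
The \emph{critical temperature} $T_c(\cP,b)$ is the infimum of the $T>0$ for which $n\cE_n(M,T)/\log M$ is bounded over $n\ge1$ and $M\ge2$. A temperature $T$ is \emph{slow} if $\liminf_n\sqrt n\,\cE_n(2,T)>0$. There is an \emph{exact transition at $T_*$} if every $T<T_*$ is slow, and \eqref{eq:SOI} holds for every $T\ge T_*$, all $n$, all models of $\cP$, all dictionaries and all $\pi$. In that case $T_c=T_*$.
\end{definition}

\subsection{Lower bounds}

The \emph{variance constant} of the class is
\begin{equation}\label{eq:sigma}
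\sigma^2(\cP,b):=\sup\frac{4\,\E\big(\int h\,(dN-mY\,dt)\big)^2}{\norm h^2},
\end{equation}
where the supremum is over the models of $\cP$, the bounded functions $h$ with $\norm h>0$, and the functions $0\le m\le b$. We have
\begin{equation}\label{eq:sigmabounds}
4\max(b^2,a^2+a)\le\sigma^2(\cP_{\rm cox}(a),b)\le\sigma^2(\cP(a),b)\le4\big((a\vee b)+\sqrt a\big)^2 .
\end{equation}
For the lower bound take $h=1$ and $(\alpha_0,m)=(0,b)$ or $(a,0)$. The upper bound is Minkowski's inequality in \eqref{eq:diff}.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item If $\cP\subset\cP(a)$ is stable, then every $T<\sigma^2(\cP,b)$ is slow.
\item If $\cP\supset\cP_{\rm cox}(a)$ and $b\ne2a$, then $T$ is slow whenever, for some $x\in\mathbb R$,
\begin{equation}\label{eq:lattice}
\sum_{k\in\mathbb Z}\kappa\Big(\frac{2b(k+x)}T\Big)<\frac{2a}b .
\end{equation}
\end{enumerate}
\end{theorem}

The second obstruction arises because $N$ is integer valued. Together, the two show that the temperature of Theorem~\ref{thm:oracle} has the right order for all $a$ and $b$. In particular, neither boundedness assumption can be dropped.

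\begin{corollary}\label{cor:order}
For all $a,b>0$, and for $\cP=\cP(a)$ or $\cP_{\rm cox}(a)$,
\[
T_0\le T_c(\cP,b)\le15\,T_0,\qquad T_0:=\max\Big\{4(a\vee b)^2,\ \frac b{\log(1+b/a)}\Big\}.
\]
\end{corollary}

\begin{proof}
Since $\log(1+x/4)\ge\frac14\log(1+x)$, Theorem~\ref{thm:oracle} gives $T_c\le(1+\sqrt8)^2T_0\le15T_0$. Part~1 of Theorem~\ref{thm:lower} and \eqref{eq:sigmabounds} give $T_c\ge4(a\vee b)^2$ and $T_c\ge4a$, which settles the case $b=2a$. Otherwise take $x=1/2$ in \eqref{eq:lattice}. As $\kappa(y)\le e^{-|y|}$, the sum is at most $1/\sinh(b/T)\le2/(e^{b/T}-1)$. This is less than $2a/b$ when $T<b/\log(1+b/a)$.
\end{proof}

\subsection{The exact transition in the general model}

\begin{theorem}\label{thm:general}
Let $B=a\vee b\ge64$ and $\cP\subset\cP(a)$. Then \eqref{eq:SOI} holds over $\cP$ for every $T\ge\max\{4B^2,\sigma^2(\cP,b)\}$. Hence every stable class with $\sigma^2(\cP,b)\ge4B^2$, and in particular $\cP(a)$, has an exact transition at $\sigma^2(\cP,b)$.
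\end{theorem}

The number $64$ has not been optimized. Some lower bound on $B$ is needed, however, because the identity $T_c=\sigma^2$ is false for small intensities.

\begin{corollary}\label{cor:small}
For $\cP=\cP(b)$ or $\cP_{\rm cox}(b)$, and all small enough $b>0$, we have $T_c(\cP,b)>\sigma^2(\cP,b)$.
\end{corollary}

\begin{proof}
The Fourier transform of $\kappa$ is $\hat\kappa(t)=\pi t/\sinh(\pi t)$. The $1$-periodic function $x\mapsto\sum_k\kappa((k+x)/2)$ has mean $2$ and first Fourier coefficient $2\hat\kappa(4\pi)\ne0$, so it is less than $2$ at some $x$. The sum in \eqref{eq:lattice} is continuous and nondecreasing in $T/b$. Thus $T_c\ge(4+c)b$ for an absolute $c>0$, while $\sigma^2\le4b(1+\sqrt b)^2$ by \eqref{eq:sigmabounds}.
\end{proof}

\subsection{Cox processes and right-censored data}

Suppose now that the intensity and the dictionary have the same bound $b$, as in the adaptive estimation results of \citet{GG}. In the two examples the threshold can then be computed, and a much weaker restriction on $b$ suffices.

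\begin{theorem}\label{thm:examples}
Let $b\ge2$.
\begin{enumerate}
\item The class $\cP_{\rm cox}(b)$ has an exact transition at $4b(b+1)$.
\item The class $\cP_{\rm cens}(b)$ has an exact transition at $4b(z-1+1/z)$, where $z$ is the unique solution in $(2,\infty)$ of
\begin{equation}\label{eq:z}
z-1-\frac1z-2\log\Big(1-\frac1z+\frac1{z^2}\Big)=b .
\end{equation}
\end{enumerate}
\end{theorem}

For $b=2$ the two temperatures are $24$ and about $17.5$. For large $b$ the second one is $4b^2+O(1/b)$. By Remark~\ref{rem:const}, these are the optimal fixed temperatures: a lower one loses the rate, and a higher one increases the constant in the residue.

\begin{remark}[What is left open]
We do not determine $T_c$ exactly when $a\vee b<64$ in the general model, nor when $b<2$ in Theorem~\ref{thm:examples}. For the general and Cox classes, Corollary~\ref{cor:order} gives its order there, and Corollary~\ref{cor:small} shows that the variance constant cannot be the answer throughout.
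\end{remark}

\subsection{Bounded regression}

\begin{corollary}\label{cor:reg}
In random design regression with squared loss, with labels and dictionary in $[0,b]$, aggregation with exponential weights has an exact transition at $4b^2$.
\end{corollary}

That $T\ge4b^2$ suffices is due to \citet{HRW}. The new part is that every lower temperature is slow.

\section{Proofs}\label{sec:proofs}

We use freely the properties of $\psi$ and $\chi$ in Lemma~\ref{lem:psi}(i), and the change of variables formula \eqref{eq:ito}. Both are in the Appendix.

\subsection*{Proof of Proposition~\ref{prop:crit}}

Let $Z_{n+1}$ be a further copy of $Z$. Put $q=\theta^{(n)}$, $q'=\theta^{(n+1)}$ and $\ell_j=\ell_{\alpha_j}(Z_{n+1})$. Lemma~\ref{lem:pair} with $x_j=-\ell_j/T$ gives
\[
\sum_jq_j\ell_j-\frac T2\sum_{j,k}q_jq_k\,\psi\Big(\frac{\ell_j-\ell_k}T\Big)\le\sum_jq'_j\ell_j .
\]
Take expectations. Since $q$ is independent of $Z_{n+1}$, \eqref{eq:C} and \eqref{eq:var} yield
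\[
\E\norm{\hat\alpha_n-\alpha_0}^2-\norm{\alpha_0}^2\le\E\sum_jq'_j\ell_j=\frac1{n+1}\,\E\sum_jq'_jL_j,\qquad L_j:=\sum_{i\le n+1}\ell_{\alpha_j}(Z_i).
\]
The equality holds because $q'$ is a symmetric function of $Z_1,\dots,Z_{n+1}$. For any $k$,
\[
\sum_jq'_jL_j\le\sum_jq'_j\Big(L_j+T\log\frac{q'_j}{\pi_j}\Big)=-T\log\sum_j\pi_je^{-L_j/T}\le L_k+T\log\frac1{\pi_k}.
\]
Finally $\E L_k=(n+1)(\norm{\alpha_k-\alpha_0}^2-\norm{\alpha_0}^2)$. \qed

\subsection*{Proof of Theorem~\ref{thm:oracle}}

The bound on $Q$ follows from $x/\log(1+x)\le1+x/2$. We check \eqref{eq:C} at $T=(2B+\sqrt Q)^2$. Write $D_1+D_2$ for the two terms on the right of \eqref{eq:diff}. Put $\lambda=2B/\sqrt T$, so that $(1-\lambda)T=\sqrt{QT}$. By convexity,
\[
\psi\Big(\frac{D_1+D_2}T\Big)\le\lambda\,\psi\Big(\frac{D_1}{\lambda T}\Big)+(1-\lambda)\,\psi\Big(\frac{D_2}{\sqrt{QT}}\Big).
\]
It suffices to show that both values of $\psi$ on the right have mean at most $\norm h^2/T$.

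Let $V=\int h^2Y\,dt$ and $x=\sqrt V/(2B)\le1/2$. Since $|\alpha_0-m|\le B-|h|/2$, we have $|D_1|\le2B\sqrt V-V=4B^2x(1-x)$. As $\lambda^2T=4B^2$,
\[
\psi\Big(\frac{D_1}{\lambda T}\Big)\le\lambda^2\psi\Big(\frac{D_1}{4B^2}\Big)\le\lambda^2\,\frac{x^2(1-x)^2}{1-x/2}\le\lambda^2x^2=\frac VT ,
\]
and $\E V=\norm h^2$.

Next, $D_2/\sqrt{QT}=G_1$, where $G_t=\int_0^tu\,d\tilde N$ and $u=2h/\sqrt{QT}$. We have $|u|\le2w/Q=\log(1+w/(4a))$, hence $\psi(u)\le u^2Q/(8a)$. Since $T\ge4w^2$, this gives $\alpha_0\psi(u)\le h^2/(2T)\le1/8$. Lemma~\ref{lem:psi}(ii)--(iii) and $|y|\le\frac14+y^2$ give $r_\psi(y,u)\le\psi(u)(\frac{11}8+\frac52\psi(y))$. So \eqref{eq:ito} and $\E\psi(G_t)\le\E\psi(G_1)$ imply
\[
\E\psi(G_1)\le\frac{11}{16}\,\frac{\norm h^2}T+\frac5{16}\,\E\psi(G_1).
\]
The left side is finite, so it is at most $\norm h^2/T$. \qed

\subsection*{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:reg}}

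As in \citet{LM}, we use two functions whose risks differ by about $n^{-1/2}$. We compute the limit of the rescaled excess risk exactly.

For a pair $\alpha_1,\alpha_2$ depending on $n$, put $D=\ell_{\alpha_2}-\ell_{\alpha_1}$ and $S_n=\sum_{i\le n}D(Z_i)$. If $\E D\ge0$, then by \eqref{eq:var} the excess risk equals
\[
e_n=\E D\cdot\E\frac1{1+e^{S_n/T}}-\norm{\alpha_2-\alpha_1}^2\,\E\kappa(S_n/T).
\]
Suppose that there are $s,H,T'>0$ such that, for each $z>0$, some sequence of pairs satisfies
\begin{equation}\label{eq:limits}
\begin{gathered}
\sqrt n\,\E D\to zs,\qquad S_n/\sqrt n\Rightarrow\mathcal N(zs,s^2),\qquad\norm{\alpha_2-\alpha_1}^2\to H,\\
\sqrt n\,\E\kappa(S_n/T)\to T'\varphi(z)/s .
\end{gathered}
\end{equation}
Then
\[
\sqrt n\,e_n\to s\Big(z\Phi(-z)-\frac{T'H}{s^2}\varphi(z)\Big).
\]
Since $z\Phi(-z)/\varphi(z)\to1$ as $z\to\infty$, the temperature $T$ is slow as soon as $T'H<s^2$.

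\medskip\noindent\emph{Part 1.}
Choose a model and $h,m$ with $\norm h>0$ such that $W=2\int h\,(mY\,dt-dN)$ has $\E W^2>T\norm h^2$. Replace $m$ by $(1-\gamma)m+\gamma c$, with $\gamma>0$ small and a suitable constant $c\in(0,b)$. The strict inequality persists, and we may thus assume that $m$ stays away from $0$ and $b$ and that $\norm{m-\alpha_0}>0$. Adjoin $\xi$ to the mark and set
\[
\alpha_1=m-\frac{h_n}2,\quad\alpha_2=m+\frac{h_n}2,\quad h_n=\delta\xi h+\frac{zs}{2\sqrt n}\,\frac{m-\alpha_0}{\norm{m-\alpha_0}^2},\quad s^2=\frac{\delta^2\,\E W^2}3 .
\]
For a small fixed $\delta>0$ and large $n$, both functions take values in $[0,b]$. We have $D=\delta\xi W+W'/\sqrt n$, where $W'$ does not depend on $n$, $\E W'=zs$, and $(W,W')$ is independent of $\xi$. The first three limits in \eqref{eq:limits} follow from the central limit theorem and the law of large numbers, with $H=\delta^2\norm h^2/3$.

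Integrating over $\xi$ first gives, for some $c\in(0,1)$ independent of $n$,
\[
|\E e^{itD}|\le\E\Big|\frac{\sin(\delta tW)}{\delta tW}\Big|\le1-c\,(t^2\wedge1),
\]
because $W\ne0$ with positive probability. By Fourier inversion,
\[
\sqrt n\,\E\kappa(S_n/T)=\frac T{2\pi}\int_{\mathbb R}\hat\kappa\Big(\frac{Tt}{\sqrt n}\Big)\,\E e^{itS_n/\sqrt n}\,dt .
\]
As $\hat\kappa$ is integrable, the range $|t|>\sqrt n$ contributes $O(\sqrt n(1-c)^n)$. On $|t|\le\sqrt n$ the integrand is dominated by $e^{-ct^2}$. So the limit is $T$ times the density of $\mathcal N(zs,s^2)$ at $0$. Thus \eqref{eq:limits} holds with $T'=T$, and $TH<s^2$.

\medskip\noindent\emph{Part 2.}
Take $Y\equiv1$, $\alpha_0\equiv a$, $\alpha_1=b\mathbf 1_{t\le r}$ and $\alpha_2=b\mathbf 1_{t>r}$, with $r=(1-\gamma_n)/2$. Then $H=b^2$ and
\[
D=b^2\gamma_n+2b\big(N(r)-(N(1)-N(r))\big).
\]
This variable has mean $b(b-2a)\gamma_n$ and variance $s^2=4ab^2$. Choose
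\[
\gamma_n=\frac{zs}{b(b-2a)\sqrt n}+O(1/n)\quad\text{such that}\quad nb^2\gamma_n\in2b(x+\mathbb Z).
\]
The first three limits in \eqref{eq:limits} hold, and $S_n$ takes values in $2b(x+\mathbb Z)$. For $v$ in this set, the probability that $S_n=v$ is
\[
\frac b\pi\int_{|t|\le\pi/(2b)}e^{-itv}\,\E e^{itS_n}\,dt,\qquad\text{where}\quad|\E e^{itS_n}|=e^{-na(1-\cos2bt)} .
\]
Hence $\sqrt n$ times this probability is bounded uniformly in $n$ and $v$. By dominated convergence it tends to $2b\varphi(z)/s$ for each $v$. So \eqref{eq:limits} holds with $T'=2b\sum_k\kappa(2b(k+x)/T)$, and the condition $T'H<s^2$ is \eqref{eq:lattice}.

\medskip\noindent\emph{Regression.}
Let $T<4b^2$. Run Part~1 with $\alpha_0=0$, $Y\equiv1$, $h=1$ and a constant $m\in(0,b)$ with $4m^2>T$. The functions $\alpha_1,\alpha_2$ do not depend on $t$, and $\ell_\alpha=\alpha(X)^2$ is the squared loss for the label $0$. So $T$ is slow in regression as well.

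Conversely, the proof of Proposition~\ref{prop:crit} applies verbatim to the squared loss. For this loss $|\ell_\alpha-\ell_{\alpha'}|\le4b^2x(1-x)$, with $x=|h(X)|/(2b)$. The bound $\psi(x(1-x))\le x^2$ used in the proof of Theorem~\ref{thm:oracle} then gives \eqref{eq:C} at $T=4b^2$. \qed

\subsection*{A common scaling}

Let $B=a\vee b$ and write $T=4BR$. For a pair $\alpha,\alpha'$ with values in $[0,b]$, define
\[
u=\frac{2h}T,\qquad\eps=R|u|=\frac{|h|}{2B},\qquad\mu=\frac mB,\qquad\nu=\frac{\alpha_0}B,\qquad\tau_t=B\int_0^tY(s)\,ds .
\]
The compensator of $N$ is $\int\nu\,d\tau$, and
\begin{equation}\label{eq:ranges}
0\le\nu\le1,\qquad\eps\le\tfrac12,\qquad\eps\le\mu\le b/B-\eps,\qquad|\nu-\mu|\le1-\eps .
\end{equation}
By \eqref{eq:diff}, the variable $y=(\ell_\alpha-\ell_{\alpha'})/T$ can be written as
\[
y=\int u\,(dN-\mu\,d\tau)=A+G_1,\qquad A=\int u(\nu-\mu)\,d\tau,\qquad G_t=\int_0^tu\,d\tilde N .
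\]
Condition \eqref{eq:C} becomes
\begin{equation}\label{eq:C2}
\E\psi(y)\le R\,\E\int u^2d\tau .
\end{equation}

\subsection*{Proof of Theorem~\ref{thm:general}}

The second assertion follows from the first, Theorem~\ref{thm:lower} and \eqref{eq:sigmabounds}. We prove \eqref{eq:C2}. We have $R\ge B\ge64$. Since $T\ge\sigma^2(\cP,b)$,
\begin{equation}\label{eq:linear}
\E\Big(\int u'(dN-\mu'd\tau)\Big)^2\le R\,\E\int u'^2d\tau
\end{equation}
for all bounded functions $u'$ and all functions $0\le\mu'\le b/B$. Taking $(u',\mu')=(u,\mu)$ would bound $\E y^2$ and leave nothing for $\E\chi(y)$. But the midpoint of two distant functions is far from the boundary, and this allows a better choice. Put
\[
J=\E\int|u|^3d\tau,\qquad J'=\E\int|u|^3(1-\eps)\,d\tau\le J .
\]

\noindent\emph{Step 1: the quadratic part.}
Take $u'=(1-\eps)u$ and $\mu'=(\mu-\eps\nu)/(1-\eps)$. By \eqref{eq:ranges}, $0\le\mu'\le(b/B-\eps)/(1-\eps)\le b/B$. Moreover $u'(\nu-\mu')=u(\nu-\mu)$. So the integral on the left of \eqref{eq:linear} is $y-F$, where $F=\int\eps u\,d\tilde N$. Now
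\[
y^2=(y-F)^2+G_1^2-(G_1-F)^2+2AF,
\]
and $\E[G_1^2-(G_1-F)^2]=\E\int u^2\eps(2-\eps)\nu\,d\tau$. Using \eqref{eq:linear}, $\nu\le1$ and $\eps=R|u|$, we obtain
\begin{equation}\label{eq:step1}
\E y^2\le R\,\E\int u^2d\tau-R(R-1)(J+J')+2\,\E[AF].
\end{equation}

\noindent\emph{Step 2: the cross term.}
We have $|A|\le\int|u|(1-\eps)\,d\tau$ and $\tau_1\le R$. Hence $|A|\le1/4$ and, by H\"older's inequality, $\E|A|^3\le R^2J'$. For $f(x)=|x|^{3/2}$ we have $|f'(x)-f'(x')|\le\frac32\sqrt{2|x-x'|}$, so $r_f(x,v)\le\sqrt2|v|^{3/2}$. By \eqref{eq:ito}, $\E|F|^{3/2}\le\sqrt2R^{3/2}J$. H\"older's inequality gives
\begin{equation}\label{eq:step2}
2\,\E[AF]\le2^{4/3}R^{5/3}J .
\end{equation}

\noindent\emph{Step 3: the higher order part.}
By convexity, $\chi(y)\le\frac34\chi(4A/3)+\frac14\chi(4G_1)$. The first term is at most $|A|^3$, because $\chi(x)\le\frac9{16}|x|^3$ for $|x|\le1/3$.

For the second term, let $v=4u$. Then $|v|\le2/R\le1/32$, so $\chi(v)\le|v|^3$ and $\psi(v)\le1.05\,v^2$. Lemma~\ref{lem:psi}(ii)--(iii) and $x^2\le|x|/2+\chi(x)$ give
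\[
r_\chi(x,v)=r_\psi(x,v)-v^2\le\chi(v)+\psi(v)\big(\tfrac32|x|+\psi(x)\big)\le|v|^3+2.1\,v^2\big(|x|+\chi(x)\big).
\]
By Young's inequality, $v^2|x|\le\frac43\sqrt R\,|v|^3+|x|^3/(12R)$. Since $|x|^3\le2\chi(x)$,
\[
r_\chi(x,v)\le(1+2.8\sqrt R)|v|^3+\Big(\frac{0.35}R+\frac{8.4}{R^2}\Big)\chi(x)\le3\sqrt R\,|v|^3+\frac{\chi(x)}{2R}.
\]
We have $d\tau\le R\,dt$ and $\E\chi(4G_t)\le\E\chi(4G_1)$. So \eqref{eq:ito} gives $\E\chi(4G_1)\le192\sqrt R\,J+\frac12\E\chi(4G_1)$. Therefore
\begin{equation}\label{eq:step3}
\E\chi(y)\le R^2J'+96\sqrt R\,J .
\end{equation}

Combining \eqref{eq:step1}--\eqref{eq:step3} and using $J'\le J$, we get
\[
\E\psi(y)-R\,\E\int u^2d\tau\le-R^2J\Big(1-\frac2R-\frac{2^{4/3}}{R^{1/3}}-\frac{96}{R^{3/2}}\Big).
\]
For $R\ge64$ the bracket is at least $1-0.04-0.63-0.19>0$. \qed

\subsection*{Proof of Theorem~\ref{thm:examples}: Cox processes}

Temperatures below $4b(b+1)$ are slow by Theorem~\ref{thm:lower} and \eqref{eq:sigmabounds}. We prove \eqref{eq:C2} for $B=b$ and $R=b+1\ge3$, conditionally on $X$. Then $u$, $A$ and $d\tau=b\,dt$ are deterministic. Put
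\[
q=\int u^2d\tau,\qquad J=\int|u|^3d\tau,\qquad\omega=\int\psi(u)\,d\tau .
\]
Since $|u|\le1/(2R)\le1/6$, we have $Rq\le1/4$, $\omega\le q+J$ and $\omega\le1.1\,q<1$. Also $\E(A+G_t)^2\le bq+q=Rq$. By \eqref{eq:ito} and Lemma~\ref{lem:psi}(ii)--(iii),
\[
\E\psi(y)\le\psi(A)+\omega\big(1+\tfrac32\sqrt{Rq}+\E\psi(y)\big).
\]
As $\omega<1$, the bound $\E\psi(y)\le Rq$ will follow from
\begin{equation}\label{eq:cox}
\psi(A)+\omega\big(1+\tfrac32\sqrt{Rq}+Rq\big)\le Rq .
\end{equation}
We have $b|u|\le\eps$, and $(1-\eps)^2/(1-\eps/2)\le1-\frac43\eps$ on $[0,\frac12]$. Jensen's inequality therefore gives
\[
\psi(A)\le\frac1b\int\psi\big(b|u|(1-\eps)\big)\,d\tau\le b\int u^2\,\frac{(1-\eps)^2}{1-\eps/2}\,d\tau\le bq-\tfrac43bRJ .
\]
Since $Rq\le\frac12\sqrt{Rq}$ and $q^{3/2}\le\sqrt b\,J$, the second term of \eqref{eq:cox} is at most
\[
q+J+2.2\,q\sqrt{Rq}\le q+(1+2.2\sqrt{bR})J .
\]
Finally, $bR\ge6$ implies $1+2.2\sqrt{bR}\le\frac43bR$, which proves \eqref{eq:cox}. \qed

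\subsection*{Proof of Theorem~\ref{thm:examples}: right-censored data}

Here $B=b$. We view $(u,\mu,\nu)$ as a control and use a verification argument, as in linear-quadratic control. The critical temperature is the one at which the Riccati equation explodes exactly at time zero.

\medskip\noindent\emph{Step 1: the explosion time.}
For $R>1$ and $p\ge1$, let
\[
H_R(p)=\max\Big\{1-p+\frac1{R-1},\ \frac{p^2}R,\ 1-p+\frac{(p-1)^2}{R-1}\Big\},\qquad I(R)=\int_1^\infty\frac{dp}{H_R(p)} .
\]
The function $I$ is continuous and strictly increasing, and $I(R)\le R$. Write $R=z-1+1/z$ with $z\ge2$, so that $R-1=(z-1)^2/z$. The first entry of the maximum equals $R/(R-1)-p$, and it exceeds the second exactly when $p<R/(z-1)$. The third entry equals $(p-1)(p-R)/(R-1)$, and it exceeds the second exactly when $(p-Rz)(p-R/z)>0$, that is, when $p>Rz$. Integrating over the three intervals gives
\[
I(R)=\log\frac zR+\Big(z-1-\frac1z\Big)+\log\frac zR .
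\]
This is the left side of \eqref{eq:z}. It is less than $2$ at $z=2$ and tends to infinity with $z$. So \eqref{eq:z} has a unique solution, and the corresponding value $R_c$ satisfies $R_c\ge I(R_c)=b\ge2$.

For a given $R$, define $p(s)\ge1$ by $\int_1^{p(s)}dp/H_R(p)=b-s$, for $b-I(R)<s\le b$. Thus $p(b)=1$ and $p'=-H_R(p)$. Let $y_t=\int_0^tu\,(dN-\mu\,d\tau)$. For $f=\psi$ or $f(y)=y^2$, consider
\[
U_t=\big[N(t)+(1-N(t))\,p(\tau_t)\big]f(y_t).
\]
The process $N$ can jump only at $\zeta$, and $U$ is constant after $\zeta$. So, on a time interval where $p(\tau_t)$ is bounded, $U$ is a martingale plus $\int\mathcal D_f\,d\tau$, where
\begin{equation}\label{eq:drift}
\mathcal D_f=-H_R(p)f(y)-pu\mu f'(y)+\nu\big(f(y+u)-pf(y)\big),
\end{equation}
evaluated at $p=p(\tau_t)$ and $y=y_{t-}$.

\medskip\noindent\emph{Step 2: the upper bound.}
Let $R>R_c$, so that $p$ is bounded on $[0,b]$. Take $f=\psi$. Since $U_0=0$ and $U_1\ge\psi(y_1)$, \eqref{eq:C2} follows from $\mathcal D_\psi\le Ru^2$, which we now prove. The case $R=R_c$ then follows by monotone convergence in \eqref{eq:C}.

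The expression \eqref{eq:drift} is affine in $\nu$ and invariant under $(y,u)\mapsto(-y,-u)$. We may therefore assume that $\nu\in\{0,1\}$ and $y\ge0$. Write $v=|u|\le1/4$, $g=\psi'(y)\ge0$ and $k=R-1\ge1$. Recall that $Rv\le\mu\le1-Rv$. We must show that
\[
\Gamma:=-pu\mu g+\nu\big(\psi(y+u)-p\psi(y)\big)-Rv^2\le H_R(p)\psi(y).
\]

If $\nu=0$, Lemma~\ref{lem:psi}(iv) gives
\[
\Gamma\le pvg-Rv^2(1+pg)\le\frac{p^2g^2}{4R(1+pg)}\le\frac{p^2}R\,\psi(y).
\]

If $\nu=1$, put $\lambda=\max(1,p-1)\le p$. For either sign of $u$ we have $u(1-p\mu)\le\lambda v-pRv^2$. Also $\psi(v)\le v^2+\frac47v^3\le\frac87v^2$, so Lemma~\ref{lem:psi}(ii)--(iii) gives
\[
r_\psi(y,u)\le\psi(v)\big(1+\tfrac34g\big)\le v^2(1+pg)+\tfrac47v^3 .
\]
Hence
\[
\Gamma\le(1-p)\psi(y)+\lambda vg-kv^2(1+pg)+\tfrac47v^3 .
\]
Let $c=1+g/2$ and $v_*=\lambda g/(2kc)$. By Lemma~\ref{lem:psi}(iv),
\[
\lambda vg-kcv^2=\frac{\lambda^2g^2}{4kc}-kc(v-v_*)^2\le\frac{\lambda^2}k\,\psi(y)-(v-v_*)^2 .
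\]
Moreover $k(1+pg-c)\ge pg/2\ge v_*$. Therefore
\[
\Gamma\le\Big(1-p+\frac{\lambda^2}{R-1}\Big)\psi(y)+\Big[\tfrac47v^3-(v-v_*)^2-v^2v_*\Big].
\]
The first term is at most $H_R(p)\psi(y)$. The square bracket is clearly nonpositive if $v_*\ge\frac47v$. Otherwise $(v-v_*)^2\ge\frac9{49}v^2\ge\frac47v^3$, and it is nonpositive again.

\medskip\noindent\emph{Step 3: the lower bound.}
By Theorem~\ref{thm:lower}, it is enough to show that $\sigma^2(\cP_{\rm cens}(b),b)>4bR$ for every $1<R<R_c$. For such $R$ we have $s_0=b-I(R)>0$, and $p(s)\to\infty$ as $s\downarrow s_0$. Fix $s_1\in(s_0,b)$ with $p(s_1)>R/s_0$. We take no censoring on $[0,1]$, and define $\nu,\mu,u$ as deterministic functions of $s=bt$.

On $[0,s_1]$ take $\nu=0$, $\mu=1$ and $u=-1/s_1$. No jump occurs, $y_t$ reaches $1$ at $s=s_1$, and this interval contributes $R/s_1$ to $R\,\E\int u^2d\tau$.

On $(s_1,b]$, note that the three entries of $H_R(p)$ are the values of
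\[
\nu(1-p)+\frac{(\nu-p\mu)^2}{R-\nu}
\]
at $(\nu,\mu)=(1,0),(0,1),(1,1)$. Let $(\nu(s),\mu(s))$ be a piecewise constant choice among these that attains $H_R(p(s))$. Define $x$ and $u$ by the linear equation
\[
x'=-\mu u,\qquad u=\frac{\nu-p\mu}{R-\nu}\,x,\qquad x(s_1)=1 .
\]
Then $u$ is bounded, and $y_{t-}=x(bt)$ for $s_1/b<t\le\zeta\wedge1$. For $f(y)=y^2$, \eqref{eq:drift} gives
\[
\mathcal D_f-Ru^2=\big(\nu(1-p)-H_R(p)\big)x^2+2ux(\nu-p\mu)-(R-\nu)u^2=0 .
\]
Since $p(b)=1$, we have $U_1=y_1^2$. Hence
\[
\E y_1^2-R\,\E\int u^2d\tau=p(s_1)-\frac R{s_1}>0 .
\]
So the ratio in \eqref{eq:sigma} exceeds $4bR$ for the hazard rate $b\nu$ and the functions $h=u$, $m=b\mu$. \qed

\appendix
\section{Appendix}

\subsection{Some properties of $\psi$}

\begin{lemma}\label{lem:psi}
For all real $y$ and $u$:
\begin{enumerate}
\item[(i)] $\psi$ and $\chi$ are even, convex and $C^2$, the ratio $\psi(y)/y^2$ increases with $|y|$, and $\chi(y)\ge|y|^3/2$. If $|y|<2$, then $\psi(y)\le y^2/(1-|y|/2)$ and $\chi(y)\le|y|^3/(2-2|y|/3)$.
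\item[(ii)] $r_\psi(y,u)\le\frac12\psi''(y)\psi(u)$.
\item[(iii)] $\frac12\psi''(y)\le1+\frac32|y|+\psi(y)$ and $\frac12\psi''(y)\le1+\frac34|\psi'(y)|$.
\item[(iv)] $\psi'(y)^2\le4\psi(y)(1+|\psi'(y)|/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\ge0$,
\[
\psi(y)=\sum_{k\ge2}k\,\frac{y^k}{k!},\qquad\psi'(y)=\sum_{k\ge1}(k+1)\frac{y^k}{k!},\qquad\tfrac12\psi''(y)=\sum_{k\ge0}\Big(1+\frac k2\Big)\frac{y^k}{k!}.
\]
Comparing coefficients gives (i) and (iii). Since $\frac12\psi''(y)=(1+|y|/2)e^{|y|}$, we have $\psi''(y+v)\le\frac12\psi''(y)\psi''(v)$. Taylor's formula with integral remainder then gives (ii). For (iv), let $y\ge0$ and $g=e^y-1$. Then $\psi'^2-4\psi-2\psi\psi'=(g-y)^2-y^2g^2$, and $0\le g-y\le yg$.
\end{proof}

\subsection{A tool from stochastic calculus}

Suppose that $\alpha_0\le a$. For $\lambda>0$, the process $\exp(\lambda N(t)-(e^\lambda-1)\int_0^t\alpha_0Y\,ds)$ is a nonnegative local martingale. Hence $\E e^{\lambda N(1)}\le\exp(a(e^\lambda-1))$. Let $u$ be bounded and predictable, and let $G_t=\int_0^tu\,d\tilde N$. Then $\sup_t|G_t|\le\norm u_\infty(N(1)+a)$ has exponential moments of all orders. So the local martingales met in Section~\ref{sec:proofs} are true martingales.

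Let $f$ be $C^1$, with $f'$ of at most exponential growth, and let $c\in\mathbb R$. The change of variables formula for processes of finite variation gives
\begin{equation}\label{eq:ito}
\E f(c+G_1)=f(c)+\E\int r_f(c+G_{t-},u)\,\alpha_0Y\,dt .
\end{equation}
If $f$ is also convex, then $t\mapsto\E f(c+G_t)$ is nondecreasing, by Jensen's inequality.

\end{document}
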